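# Direction of the bifurcations of the stationary points in a damped parametrically forced pendulum

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonperturbative analysis is given of the bifurcations of the normal and inverted stationary points (SP's) of a pendulum with normalized damping $\gamma$, natural frequency $\Omega$ and driving amplitude $A$. For every $\gamma>0$, each instability tongue has a single tip, and the tips are strictly ordered in $A$. Outside a specified arc around its tip, the low-frequency boundary of a tongue is supercritical and the high-frequency boundary is subcritical. If $\gamma\le\max(1/4,\sqrt2\,\Omega)$, each of the infinitely many stability windows of the inverted SP opens subcritically and closes supercritically, with pitchfork and period-doubling bifurcations in alternation. For arbitrary damping this pattern holds beyond an amplitude of order $\gamma^2$. That order is sharp, because for strong damping the first loss of stability is subcritical.

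## I. INTRODUCTION

A damped pendulum with a sinusoidally modulated restoring torque obeys
$$\theta''+\gamma\theta'+q(t)\sin\theta=0,\qquad q=a+A\cos t,\qquad \gamma,A>0. \tag{1}$$
The solution $\theta=0$ is the normal SP when $a=\Omega^2$. It is the inverted SP, after a shift of angle and time, when $a=-\Omega^2$. The parameters $\gamma,\Omega,A$ are those of Ref. [1]. A bifurcation of an SP is *supercritical* if small stable orbits exist on its unstable side, and *subcritical* if small unstable orbits exist on its stable side.

Kim, Shin, Yi and Jang [1] studied a magnetic realization of Eq. (1) at $\gamma=0.1$. Their normal SP lost stability by a supercritical period doubling or pitchfork. Their inverted SP was stabilized by a subcritical pitchfork and destabilized by a supercritical period doubling. Higher bifurcations of the normal SP were computed by Kim and Lee [2]. Kim and Hu [3] computed the first three windows of the inverted SP at $\gamma=0.2\Omega$ and described an infinite cascade of subcritical stabilizations and supercritical destabilizations.

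Without damping, nonlinear stability on the boundaries has been treated analytically [4,5]. With damping, there are perturbation expansions [6], asymptotic estimates of the thresholds [7,8], and sufficient conditions for stability or instability [9]. We know of no earlier proof of the direction of the damped bifurcations that covers all tongues at finite amplitude.

Here we give such a proof. It establishes the cascade of Ref. [3] for every window and every frequency, at up to seven times the damping used there. It also shows that the cascade changes character under strong damping.

Section II constructs a monotone amplitude for the Mathieu equation. Section III uses it to find the sign of the cubic normal-form coefficient, and then treats the normal SP (Theorems 1 and 2) and the inverted SP (Theorems 3 and 4). Section IV is a summary.

## II. ANALYTICAL SETUP

### A. Floquet theory

Put $\mu=\gamma/2$ and $E=a-\mu^2$. With $\theta=e^{-\mu t}f$, the linearization of Eq. (1) becomes
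$$f''+Qf=0,\qquad Q=q-\mu^2=E+A\cos t. \tag{2}$$
Let $\Delta$ be half the trace of its monodromy matrix. We use the following classical facts [10].

- The set of $E$ with $|\Delta|>1$ consists of a half-line (gap 0) and nonempty bounded intervals (gaps $n=1,2,\dots$). Their edges tend to $-\infty$ as $A\to\infty$.
- In gap $n$, $\Delta=(-1)^n\cosh2\pi\kappa$ with $\kappa>0$. There is a real solution with $f(t+2\pi)=(-1)^ne^{2\pi\kappa}f(t)$, and it has $n$ zeros per period.
- $\partial_E\Delta$ has one simple zero in each gap $n\ge1$ and no other zeros.
- The lower edge of gap 1 is the first Dirichlet eigenvalue on $(-\pi,\pi)$.

In gap $n$ the multipliers of the SP are $(-1)^ne^{2\pi(\pm\kappa-\mu)}$. Outside the gaps the SP is stable. The stability boundaries are therefore given by $\kappa=\mu$.

Write $A=2k(k+1)$ with $k>0$, and let $w=e^{k\cos t}\cos(t/2)$. Then
$$-w''/w-A\cos t=\tfrac14+k-A+k^2(1-\cos t)^2 .$$
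Sturm comparison gives $Q_0:=E+A\ge k+\frac14$ in all gaps $n\ge1$. Since $(k+\frac14)^2-\frac34k(k+1)=\frac14(k-\frac12)^2$, in these gaps
$$Q_0>1/4,\qquad Q_0^2\ge3A/8. \tag{3}$$

With $X_+=\max(X,0)$, define the action
$$S=2\int_0^\pi\sqrt{(-Q)_+}\,dt-2\int_0^\infty\sqrt{(E-A\cosh y)_+}\,dy .$$
For $|E|<A$, the substitution $\cos(t/2)=\sqrt m\sin\xi$ with $m=(A-E)/2A$ gives
$$S=\frac{4(A-E)}{\sqrt{2A}}\,I,\qquad \frac\pi4\Big(1+\frac m8\Big)\le I:=\int_0^{\pi/2}\frac{\cos^2\xi\,d\xi}{\sqrt{1-m\sin^2\xi}}\le1. \tag{4}$$

### B. A monotone amplitude

We use Milne's amplitude-phase representation [11], with an amplitude modeled on the modulus of a Hankel function.

Assume $Q_0>0$ and put $V=E+A\cosh y$. Let $v>0$ be the solution of $v''=Vv$ that decays as $y\to+\infty$, and let $\nu=-v'/v$. Then $\nu'=\nu^2-V$. For $y\ge0$ we have $\nu\ge\sqrt V$, because $V$ increases there. Normalize by $\nu(0)v(0)^2=1$.

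The entire function $u(z)=v(-iz)$ solves Eq. (2). In the variable $Z=\sqrt{2A}\,e^{-iz/2}$, infinity is an irregular singular point of rank one. Hence [12], for some $C>0$,
$$u\sim C(2/Z)^{1/2}e^{-Z},\qquad u'/u\sim iZ/2, \tag{5}$$
uniformly as $\operatorname{Im}z\to+\infty$ with $|\operatorname{Re}z|\le\pi$.

On the real axis write
$$u=\rho e^{i\vartheta},\qquad R=\rho^2,\qquad \beta=R'/2 .$$
Then $\rho$ is even, $\vartheta$ is odd, $\bar uu'=\beta+i$, and $\vartheta'=1/R$. Also $R(0)=1/\nu(0)\le Q_0^{-1/2}$.

**Lemma 1.** For $0<t<\pi$,
$$0<\beta\le1+2tR\,(-Q)_+,\qquad QR^2\le2 .$$

*Proof.* On a vertical line, $\partial_y(\bar uu')=-i(|u'|^2+Q|u|^2)$. Integration using Eq. (5) gives
$$\beta(t)=A\sin t\int_0^\infty\sinh y\,|u(t+iy)|^2dy>0 .$$

Next take the segment $z=t-y+iy$, $0\le y\le t$. On it write $Q(z)=Q_r-iQ_i$, so that $Q_i\ge0$. We have $Q_r\ge Q(t)$, because $\cos(t-y)\cosh y\ge\cos t$. This is clear if $\cos(t-y)\ge0$. Otherwise
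$$\cos(\pi-t+y)\cosh y\le\cos(\pi-t)\cos y\cosh y\le\cos(\pi-t).$$

Put $\bar uu'=X+iY$ on the segment. Differentiation in $y$ gives
$$X_y=-|u'|^2+(Q_r-Q_i)|u|^2,\qquad Y_y=-|u'|^2-(Q_r+Q_i)|u|^2,$$
and $(|u|^2)_y=-2(X+Y)$. At the endpoint $z=it$ we have $X=0$ and $Y=\nu(t)|u|^2>0$.

The sum $X+Y$ decreases to a positive value, so $|u|^2\le R(t)$ on the segment. Integrating $(X-Y)_y=2Q_r|u|^2$ now gives the upper bound on $\beta$.

If $Q(t)>0$, then
$$Y_y\le-2\sqrt{Q(t)}\,|uu'|\le\sqrt{Q(t)/2}\;(|u|^2)_y .$$
Integrating and using $\nu(t)\ge\sqrt{Q(t)}$ gives $1\ge\sqrt{Q(t)/2}\,R(t)$. ∎

**Lemma 2.** The number $H=\beta(\pi)$ is positive and strictly decreasing in $E$. In every gap $n\ge1$,
$$e^{S-1/4}\le H\le e^S. \tag{6}$$

*Proof.* On $\operatorname{Re}z=\pi$ the function $Q$ is real, so $\operatorname{Re}\bar uu'$ is constant. Equation (5) gives $H=C^2$, that is, $1/H=\nu(0)[v(0)/C]^2$. By Sturm comparison, $\nu(y)$ increases strictly with $E$. The leading asymptotic form of $v/C$ does not depend on $E$, so $v(0)/C$ increases too. This proves monotonicity.

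Integrate $(\ln\nu v^2)'=-(\nu+V/\nu)$ and use Eq. (5):
$$\ln H=\lim_{y\to\infty}\Big(2\sqrt{2A}\,e^{y/2}-2\int_0^y\sqrt V\Big)-\eta,\qquad \eta=\int_0^\infty\frac{(\nu-\sqrt V)^2}{\nu}\,dy\ge0 .$$
The limit equals $S$. Indeed, $\operatorname{Im}Q<0$ in the half-strip $0<\operatorname{Re}z<\pi$, $\operatorname{Im}z>0$. There $\int_0^z\sqrt Q=iZ+c_0+o(1)$ for the principal root. Evaluation along the imaginary axis shows that the limit is $-2\operatorname{Im}c_0$. Evaluation along the other two sides gives $-2\operatorname{Im}c_0=S$.

To bound $\eta$, put $\nu=\sqrt Ve^\chi$. Then $\chi(\infty)=0$ and $\chi'=2\sqrt V\sinh\chi-V'/2V$. Multiply by $\sinh\chi$ and integrate:
$$2\int_0^\infty\sqrt V\sinh^2\chi\le\int_0^\infty\frac{V'}{2V}\sinh\chi\le\int_0^\infty\Big(\sqrt V\sinh^2\chi+\frac{V'^2}{16V^{5/2}}\Big).$$
Now $\eta=\int2\sqrt V(\cosh\chi-1)\le\int\sqrt V\sinh^2\chi$. The substitution $V=Q_0\sec^2\xi$ therefore gives
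$$\eta\le\frac1{8Q_0}\int_0^{\pi/2}\sin^2\xi\sqrt{2A\cos^2\xi+Q_0\sin^2\xi}\,d\xi\le\frac{\pi\sqrt{\max(2A,Q_0)}}{32Q_0}.$$
By Eq. (3), this is at most $\pi/(8\sqrt3)<1/4$. ∎

### C. The angle between the Floquet solutions

In a gap let $g(t)=\pm f(-t)$, with the sign chosen so that $W=f'g-fg'>0$. The function $G=fg/W$ is even and $2\pi$-periodic. First-order perturbation theory gives
$$2\pi\,\partial_E\kappa=-\int_{-\pi}^\pi G\,dt,\qquad 2\pi\,\partial_A\kappa=-\int_{-\pi}^\pi G\cos t\,dt. \tag{7}$$
In gap 0, $G>0$. In a gap $n\ge1$ we can normalize so that
$$f=\rho\sin x,\qquad g=\rho\sin(\alpha-x),\qquad G=\frac{R\sin x\,\sin(\alpha-x)}{\sin\alpha}, \tag{8}$$
where $x=\vartheta+\text{const}$. The angle $\alpha\in(0,\pi)$ depends continuously on $(E,A)$. Let $t_c$ be the largest zero of $G$ in $(0,\pi)$.

**Lemma 3.** In a gap $n\ge1$ the following hold.

(i) $G(\pi)>0$, the point $t_c$ is a zero of $f$, and
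$$H\sin\alpha=\sinh2\pi\kappa. \tag{9}$$
The phase $\delta=\vartheta(\pi)-\vartheta(t_c)$ satisfies $\alpha/2<\delta<\alpha$ and $\sin\delta=e^{2\pi\kappa}\sin(\alpha-\delta)$.

(ii) At the lower edge of the gap, $\alpha\to0$ and $t_c\to\pi$. At the upper edge, $\alpha\to\pi$.

(iii) If $Q(t_c)<0$, then $\int_{t_c}^{2\pi-t_c}\sqrt{-Q}\,dt<2\pi\kappa+\ln2$.

*Proof.* (i) We have $f(\pi)=rg(\pi)$ with $r=\pm e^{2\pi\kappa}$. Neither value vanishes, since $W\ne0$. The condition $G'(\pi)=0$ reads
$$2H=\cot(\alpha-x)-\cot x=(r-r^{-1})/\sin\alpha,\qquad x=x(\pi).$$
As $H>0$, we get $r>0$. Thus $G(\pi)>0$, and we may take $x(t_c)=0$ and $x(\pi)=\delta\in(0,\alpha)$. The displayed equation gives the remaining assertions.

(ii) At an edge $\sin\alpha\to0$. By Eq. (8), $\int G$ becomes negative if $\alpha\to0$ and positive if $\alpha\to\pi$. Equation (7) identifies the edges. At the lower edge $\delta<\alpha\to0$, so $t_c\to\pi$.

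(iii) The transfer matrix across $[t_c,2\pi-t_c]$ has positive entries, so it has a positive eigenvector. Let $\lambda$ be its eigenvalue and $w$ the corresponding solution. Then
$$2\ln\lambda=\int(\ln ww')'=\int\Big(\frac{w'}w-Q\frac w{w'}\Big)\ge2\int\sqrt{-Q}.$$
By symmetry both diagonal entries equal $(\lambda+\lambda^{-1})/2$. Since $f(t_c)=0$,
$$\frac\lambda2<\frac{f'(2\pi-t_c)}{f'(t_c)}=e^{2\pi\kappa}|\rho g'(t_c)| .$$
On this interval $g$ is nonnegative and convex, and it vanishes at the right end. Hence $0>\rho g'(t_c)=\beta\sin\alpha-\cos\alpha\ge-1$, and (iii) follows. ∎

Up to normalization, $1/H$ is the spectral determinant of the modified Mathieu equation. Exact relations between that determinant and the Floquet exponent are known in the theory of integrable models [13], and Eq. (9) is a real form of such a relation. The approximation $H\approx e^S$ belongs to WKB theory [14]. We need the monotonicity and the inequalities (6), which hold without passing to a limit.

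## III. BIFURCATIONS OF THE TWO SP'S

### A. Bifurcation analysis based on the monotone amplitude

On a stability boundary put $\phi=e^{-\mu t}f$ and $\psi=e^{\mu t}g=\pm\phi(-t)$. These are the critical mode and its adjoint. Along solutions of Eq. (1), the coordinate $z=[\psi\theta'-(\psi'-\gamma\psi)\theta]/W$ obeys $z'=q\psi(\theta-\sin\theta)/W$.

The center manifold can be chosen odd, so $\theta=z\phi+O(z^3)$ on it. The Poincaré map there is
$$z\mapsto(-1)^n\big[z+Kz^3/6+O(z^5)\big],\qquad K=\int_{-\pi}^\pi qG\phi^2dt. \tag{10}$$
At a transversal crossing, the bifurcation is thus supercritical if $K<0$ and subcritical if $K>0$ [15]. For even $n$ it is a pitchfork, with a conjugate pair of asymmetric orbits. For odd $n$ it is a period doubling, with a symmetric orbit.

Put $\Gamma=\psi\phi'/W=G\phi'/\phi$. The Wronskian gives $G'=2\Gamma+\gamma G-1$, and therefore
$$\big(G\phi\phi'+\tfrac12\phi^2\big)'=3G\phi'^2-qG\phi^2,\qquad K=3\int_{-\pi}^\pi G\phi'^2dt. \tag{11}$$
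In particular $K>0$ in gap 0. Without damping, the analogous integrand $\phi^2\phi'^2$ always has one sign (compare Ref. [5]). With damping, $G$ changes sign $2n$ times per period, and this is the main difficulty.

Let $t_q=\sup\{t\in[0,\pi]:q(t)>0\}$.

**Proposition.** Consider a stability boundary point in a gap $n\ge1$.

(a) If $\alpha\ge5\pi/6$, then $K>0$.

(b) If $\alpha\le\pi/6$ and $t_c\ge t_q$, then $K<0$.

(c) Let $\alpha\le\pi/2$. Then $K<0$ if $\pi\gamma\le0.7$ and $\sin\alpha\le1/4$, and also if $\gamma\le0.1$ and $\sin\alpha\le5/13$.

*Proof.* Cut the period $[t_c-2\pi,t_c]$ at the zeros of $G$ into *lobes*, called positive or negative according to the sign of $G$. The outer lobe $L_0=[t_c-2\pi,-t_c]$ is positive. The $2n-1$ inner lobes lie symmetrically in $[-t_c,t_c]$.

Each lobe $L$ has a zero of $\phi$ at one end and a zero of $\psi$ at the other. Let $\phi_L$ be the value of $\phi$ at the latter. By Eq. (11),
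$$J(L):=\int_Lq|G|\phi^2=3D(L)-\tfrac12\phi_L^2,\qquad D(L):=\int_L|G|\phi'^2, \tag{12}$$
and
$$K=\sum_{G>0}J-\sum_{G<0}J .$$
On inner positive lobes $Q>0$. Otherwise $Q\le0$ would hold between the zero of $g$ preceding $t_c$ and its zero $2\pi-t_c$, which is impossible.

Put
$$\ell=|\cot\alpha|\ge\sqrt3,\qquad \omega=\min(\alpha,\pi-\alpha),\qquad N=Re^{-\gamma t},\qquad B=\mu R-\beta .$$
Let $\xi$ denote the phase distance from a zero of $\phi$, and write $s=\sin\xi$, $c=\cos\xi$. Then $|dt|=R\,d\xi$ and $\phi^2=Ns^2$. Moreover $\partial_\xi\ln|\phi|=\cot\xi\pm B$, with the plus sign to the left of the zero.

*Grouping the lobes.* Call the inner lobes of phase length $\omega$ *short*. Group each short lobe whose left endpoint $t_*$ is negative with its mirror image and with the lobe on its left, its *partner*. Every short lobe belongs to exactly one group.

Put $N_*=N(t_*)$ and $b=\mu R(t_*)$. By Lemma 1,
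$$N\le N_*,\quad qR^2\le2+b^2\quad\text{on }[t_*,-t_*],$$
$$N\ge N_*,\quad B\ge b\quad\text{on }[-\pi,t_*].$$
On a short lobe $|G|=Rs(c-\ell s)$. Using $\tan\xi$ as the variable gives
$$\int_0^\omega s^3(c-\ell s)\,d\xi\le\frac1{20\ell^4},\qquad \int_0^\omega s(c-\ell s)\,d\xi\le\frac1{6\ell^2}. \tag{13}$$
The one or two short lobes of a group therefore satisfy
$$\sum J\le(2+b^2)N_*/90. \tag{14}$$
We show that the partner outweighs them.

*(a)* The short lobes are negative. Measure $\xi$ leftward from the right end of the short lobe that starts at $t_*$. On the partner, $G=Rs(\ell s-c)$. The range $\omega\le\xi\le\pi/2$ lies in $[-\pi,t_*]$. For the partner $L_0$ this follows from $\omega+\delta>\pi-\alpha/2>\pi/2$. Hence
$$D\ge N_*\int_{\pi/6}^{\pi/2}s(\sqrt3s-c)(c^2+b^2s^2)\,d\xi=N_*(I_1+I_2b^2),$$
where $I_1=\frac{\sqrt3\pi}{24}-\frac3{32}$ and $I_2=\frac{\sqrt3\pi}8+\frac3{32}$ both exceed $\frac18$.

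Since $\phi_L^2=N_*\sin^2\omega\le N_*/4$, the partner has $J>N_*(\frac14+\frac38b^2)$. This exceeds the bound (14). The ungrouped lobes are inner and positive, so they have $J>0$. Thus $K>0$.

*(b)* Here $q\le0$ on $[t_c-2\pi,-t_q]\supset L_0$, so $J(L_0)<0$. The equation $(e^{\gamma t}\phi')'=-qe^{\gamma t}\phi$ gives $\phi\phi'>0$ on $(t_c-2\pi,-t_q]$. By reflection, $\psi\psi'<0$ on $[t_q,t_c]$.

Take any negative lobe and choose signs so that $\phi>0$ inside it. Let $M=\phi(t_M)$ be the maximum on the lobe. Then $t_M\ge-t_q$, and $\Gamma(t_M)=0$ because either $\phi'$ or $\psi$ vanishes there. Consider
$$j=(1-\Gamma)/\phi=(\gamma\psi-\psi')/W,\qquad j'=q\psi/W .$$
On the lobe $\psi<0$. Hence $j$ decreases where $q>0$, and it is negative where $t\ge t_q$. Thus $j\le1/M$ to the right of $t_M$. There $\Gamma\ge1-\phi/M$, and $\phi$ falls monotonically to zero. Consequently
$$D\ge\int_0^M\Gamma\phi\,d\phi\ge\frac{M^2}6+\int_0^M(\Gamma-1)_+\phi\,d\phi .$$
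By Eq. (12), $J\ge3\int(\Gamma-1)_+\phi\,d\phi\ge0$ on every negative lobe.

With $\xi$ measured from the right end of such a lobe,
$$|G|=Rs(\ell s+c),\qquad \Gamma=(\ell s+c)(c+Bs). \tag{15}$$
On a partner, $B\ge b$. The range $0<\xi<\pi/3$ then lies to the right of $t_M$, and in it
$$\Gamma-1\ge s(\sqrt3c-s)+\sqrt3\,bs^2,\qquad \phi\,\partial_\xi\phi\ge N_*s(c+bs).$$
Therefore $J\ge3N_*(I_1+I_3b^2)$, where $I_3=\frac{\sqrt3\pi}8-\frac{27}{64}>\frac18$. This exceeds the bound (14), so $K<0$.

*(c)* By (b) we may assume $t_c<t_q$. Then $q>0$ on all inner lobes, and the estimates for negative lobes remain valid. It suffices to show that the first negative lobe $L_1$ outweighs both $L_0$ and any short lobes grouped with $L_1$.

On $[0,t_q]$, Lemma 1 gives $R'\le2+4\mu^2tR$, and $R(0)<2$ by Eq. (3). Thus, for $|t|\le t_q$,
$$R\le(2+2\pi)e^{(\pi\gamma)^2/2},\qquad |B|\le1+(1+\pi\gamma)\mu R,\qquad qR^2\le2+\mu^2R^2 .$$
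In the two cases this gives $|B|\le B_0$ and $qR^2\le\Lambda$, with the following values.

| Case | Bound on $\mu R$ | $B_0$ | $\Lambda$ | Least $\ell$ |
|---|---|---|---|---|
| $\pi\gamma\le0.7$ | 1.18 | 3.01 | 3.4 | $\sqrt{15}$ |
| $\gamma\le0.1$ | 0.44 | 1.6 | 2.2 | $12/5$ |

Since $\ell>B_0$, the formula for $\partial_\xi\ln|\phi|$ shows that $|\phi|$ increases with $t$ on $[t_c,t_q]$ and on $[-t_q,-t_c]$. It continues to increase where $q\le0$. By periodicity it increases throughout $L_0$. So $|\phi|\le M$ on $L_0$, where $M$ is the maximum on $L_1$, and that maximum is interior.

If $L_1$ is a partner, evaluation at $\xi=\pi/2$ gives $N_*\le M^2$. By Eq. (13), the total of $J$ over $L_0$ and the short lobes grouped with $L_1$ is at most
$$\Lambda M^2\Big(\frac1{3\ell^2}+\frac1{10\ell^4}\Big).$$

On $L_1$ use the variable $\tau=\ell+\cot\xi$, so that $D=\int_0^\infty\tau\phi_\tau^2\,d\tau$. The maximum of $\phi$ occurs at $\tau\ge\ell-B_0$. By Eq. (15), $\Gamma\ge1$ for $\tau\ge\tau_1=(1+\ell^2)/(\ell-B_0)$. Put $\phi_1=\phi(\tau_1)$ and $T=\ln[(1+\ell^2)/(\ell-B_0)^2]$. The Cauchy–Schwarz inequality yields
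$$D(L_1)\ge\frac{\phi_1^2}2+\frac{(M-\phi_1)^2}T\ge\frac{M^2}{2+T}.$$
Hence $K<0$ provided that
$$\frac3{2+T}-\frac12>\Lambda\Big(\frac1{3\ell^2}+\frac1{10\ell^4}\Big).$$
The left side increases with $\ell$ and the right side decreases. At the least $\ell$ in the first row, the left side exceeds $0.09$ and the right is below $0.08$. For the second row the corresponding numbers are $0.18$ and $0.14$. ∎

To apply the Proposition, let $S_q=2\int_{t_q}^\pi\sqrt{-Q}\,dt$ and consider the condition
$$S_q\ge\pi\gamma+\ln2. \tag{16}$$

**Corollary.** Fix $\gamma$. Suppose that a boundary point in a gap $n\ge1$ is joined to an edge by a path in the gap along which $\kappa\le\mu$ and Eq. (16) holds. Then $K<0$ if the edge is the lower one, and $K>0$ if it is the upper one.

*Proof.* Along the path $S\ge S_q$, so Eqs. (6) and (9) give $\sin\alpha<1/2$. Lemma 3(iii) excludes $t_c=t_q$. By continuity and Lemma 3(ii), part (b) of the Proposition applies in the first case and part (a) in the second. ∎

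### B. Results for the case of the normal SP

The two theorems here hold for all real $a$. The normal SP corresponds to $a\ge0$. We call the part of gap $n\ge1$ where $\kappa>\mu$ the $n$th *tongue*.

**Theorem 1.** For every $\gamma>0$ there are thresholds
$$0<A_1(\gamma)<A_2(\gamma)<\cdots,$$
each strictly increasing in $\gamma$, such that the $n$th tongue has the form
$$A>A_n(\gamma),\qquad a_n^-(A)<a<a_n^+(A).$$
Its two boundaries join at $A=A_n(\gamma)$ into a single smooth curve.

*Proof.* The maximum $h_n(A)$ of $\kappa$ over gap $n$ is attained at a unique nondegenerate point $E_n^*(A)$.

As a product of solutions, $G$ satisfies $G'''+4QG'+2Q'G=0$. Its Fourier coefficients $G_k=G_{-k}$ therefore obey
$$k(k^2-4E)G_k=A\big[(2k-1)G_{k-1}+(2k+1)G_{k+1}\big].$$
If $G_0=G_1=0$, all of them vanish, which is impossible. By Eq. (7), $\nabla\kappa\ne0$, and in particular $h_n'\ne0$. Since $h_n>0$ and $h_n(0+)=0$, the function $h_n$ is strictly increasing.

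By Lemma 3(ii), gap $n$ contains a point $\hat E_n$ with $\alpha=\pi/2$. Lemma 2 and Eq. (9) give
$$\sinh2\pi h_n\ge H(\hat E_n)>H(E_{n+1}^*)\ge\sinh2\pi h_{n+1}.$$
For large $A$ we have $\hat E_n<0$, so $h_n\to\infty$ by Eqs. (4) and (6). Define $A_n$ by $h_n(A_n)=\gamma/2$. The theorem follows because $\kappa$ is unimodal in $E$ in each gap. ∎

**Theorem 2.** For every $\gamma>0$ and every $n\ge1$, the boundary $a_n^-$ is supercritical for $A\ge A_n(4\gamma)$, and the boundary $a_n^+$ is subcritical for $A\ge A_{n+1}(2\gamma)$. If $\gamma\le0.1$, then $a_n^-$ is also supercritical wherever $e^S\ge3.4\sinh\pi\gamma$.

*Proof.* If $A\ge A_{n+1}(2\gamma)$, then $H\ge\sinh2\pi h_{n+1}\ge\sinh2\pi\gamma$ throughout gap $n$. Hence $\sin\alpha<1/2$ between $a_n^+$ and the upper edge, and part (a) of the Proposition applies.

From the lower edge to $a_n^-$, $\kappa$ increases and $H$ decreases. So $\sin\alpha$ increases strictly from zero, and $\alpha\le\pi/2$ at $a_n^-$. If $A\ge A_n(4\gamma)$, then at this point
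$$e^S\ge H\ge\sinh2\pi h_n\ge\sinh4\pi\gamma,\qquad\text{so}\quad\sin\alpha<1/4 .$$
For $\pi\gamma\le0.7$, part (c) applies.

For $\pi\gamma>0.7$ we have $\sinh4\pi\gamma\ge2e^{2\pi\gamma}$. Also $S-S_q\le\pi\gamma$, because $-Q\le\mu^2$ where $q\ge0$. Thus Eq. (16) holds at $a_n^-$. It persists as $a$ decreases, so the Corollary applies.

The last assertion follows from part (c) and Eq. (6), since $e^{1/4}/3.4<5/13$. ∎

In particular, $K$ vanishes somewhere on the boundary of every tongue, and all such points lie on the bounded arc that the theorem leaves out.

As an example, take $\gamma=0.1$. The last condition of Theorem 2 then holds if $S\ge0.1$. Reference [1] reports the critical points $(\Omega,A)\approx(0.4,0.198)$ and $(0.95,1.174)$ on the low-frequency sides of the first two tongues. At these values Eq. (4) gives $S>0.2$ and $S>0.5$. The theorem thus accounts for the stable orbits observed there.

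### C. Results for the case of the inverted SP

We now increase $A$ at fixed $E<0$. A solution of Eq. (2) whose multiplier has modulus one satisfies
$$A\int_{-\pi}^\pi\cos t\,|f|^2dt=\int_{-\pi}^\pi\big(|f'|^2-E|f|^2\big)dt>0. \tag{17}$$
By first-order perturbation theory, every negative Bloch eigenvalue therefore decreases strictly with $A$. So the $A$ axis crosses gaps $0,1,2,\dots$ once each and in order. It enters each gap $n\ge1$ at the lower edge and leaves at the upper edge. Denote these intervals of $A$ by $\mathcal G_n$.

The function $A\mapsto\Delta$ is even and entire, of order at most $1/2$. Equation (17) also holds for complex $A$, so all its zeros are real. By Hadamard's factorization, $\partial_A\ln|\Delta|$ is strictly decreasing between zeros. Consequently $\partial_A\kappa<0$ in $\mathcal G_0$ for $A>0$, and in each other $\mathcal G_n$ the only critical point of $\kappa$ is its maximum.

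**Theorem 3.** Let $\Omega>0$ and $0<\gamma\le\max(1/4,\sqrt2\,\Omega)$. There is an unbounded sequence
$$0<A^s_1<A^d_1<A^s_2<A^d_2<\cdots$$
such that the inverted SP is asymptotically stable for $A\in(A_n^s,A_n^d]$ and unstable for all other $A$. Every stabilization $A_n^s$ is subcritical, and every destabilization $A_n^d$ is supercritical. For odd $n$ they are a pitchfork and a period doubling, respectively. For even $n$ the types are interchanged.

For arbitrary $\gamma,\Omega>0$, each gap $\mathcal G_n\subset[6\gamma^2,\infty)$ contains exactly one instability interval, which is entered supercritically and left subcritically.

*Proof.* We first verify Eq. (16) throughout the gaps $n\ge1$ concerned. The set where $q<0$ has length at least $\pi$ per period, and $-Q=\mu^2+|q|$ on it. Minkowski's inequality gives
$$S_q^2\ge(\pi\mu)^2+\Big(\int_{-\pi}^\pi\sqrt{(-q)_+}\,dt\Big)^2 .$$
The last integral is given by Eq. (4) with $E$ replaced by $-\Omega^2$, for which $m\ge1/2$. Since $(17/16)^2>9/8$,
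$$\frac{S_q^2}{\pi^2}\ge\frac{\gamma^2}4+U,\qquad U=\frac98\,\frac{(A+\Omega^2)^2}{2A}.$$
As $\ln2<2\pi/9$, it suffices to prove
$$U\ge p(\gamma):=\tfrac34\gamma^2+\tfrac49\gamma+\tfrac4{81}.$$
Using $A-\Omega^2\ge Q_0$ and Eq. (3), we have
$$U=\frac98\Big[2\Omega^2+\frac{(A-\Omega^2)^2}{2A}\Big]\ge\frac94\Omega^2+\frac{27}{128}.$$
There are three cases.

- If $\gamma\le1/4$, then $p<0.21<27/128$.
- If $\gamma\le\sqrt2\,\Omega$, then $U-p\ge\frac38\gamma^2-\frac49\gamma+0.16>0$, the discriminant being negative.
- If $\gamma>1/4$ and $A\ge6\gamma^2$, then $U\ge9A/16\ge3.375\gamma^2$, while $p<3.32\gamma^2$.

Thus Eq. (16) holds, and $H>\sinh\pi\gamma$ by Eq. (6). At a point of $\mathcal G_n$ where $\alpha=\pi/2$, Eq. (9) gives $\kappa>\mu$. Hence $\mathcal G_n$ contains exactly two boundary points, and both crossings are transversal. By the Corollary, $K<0$ at the first and $K>0$ at the second. Under the first hypothesis of the theorem, these points are $A_n^d$ and $A_{n+1}^s$.

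In $\mathcal G_0$, $\kappa$ falls from $\sqrt{\Omega^2+\mu^2}$ to zero. This gives one transversal crossing $A_1^s$, where $K>0$ by Eq. (11). Equation (10) gives the types of the bifurcations and the stability at the endpoints. ∎

Theorem 3 includes $\gamma=0.1$ [1] and $\gamma=0.2\Omega$ [3] for every $\Omega>0$. The next result shows that a restriction on the damping or the amplitude is necessary. It applies to both SP's.

**Theorem 4.** Fix $a$. For all sufficiently large $\gamma$, the first instability interval in a gap $n\ge1$ is entered subcritically as $A$ increases. This happens at $\gamma^2/2<A<c_1\gamma^2$ and on a tongue with $n\ge c_2\gamma$, for positive constants $c_1,c_2$.

*Proof.* We first locate the crossing. Put $P=-E=\mu^2-a$ and $A=\sigma P$. Gaps $n\ge1$ require $\sigma>1$, and
$$S=2\pi\sqrt P\,F(\sigma),\qquad F(\sigma)=\frac1{2\pi}\int_{-\pi}^\pi\sqrt{(1-\sigma\cos t)_+}\,dt .$$
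By Eq. (4), $F\le3/\pi<1$ on $[1,2]$, and $F\to\infty$ as $\sigma\to\infty$. A boundary point requires $e^S\ge\sinh\pi\gamma$. For large $\mu$ it therefore has $\sigma\ge2+\epsilon_0$, with a fixed $\epsilon_0>0$.

By Weyl's law, the number of bands below $E$ is
$$\frac\mu\pi\int_{-\pi}^\pi\sqrt{(\sigma\cos t-1)_+}\,dt+o(\mu).$$
This gives $n\ge c_2\gamma$. It also shows that every fixed interval of values $\sigma>1$ eventually contains a whole gap. If $F>1$ on the closed interval, that gap contains unstable points, by Eqs. (6) and (9) at $\alpha=\pi/2$.

The first crossing therefore has $\sigma\le\inf\{\sigma>1:F(\sigma)>1\}+o(1)$. It is transversal, and at it
$$S=\pi\gamma+o(\mu),\qquad \sin\alpha\ge e^{-o(\mu)}. \tag{18}$$

We now find the sign of $K$. Let $t_1=\arccos(1/\sigma)$ be the zero of $Q$, and put $d(t)=\int_0^t\sqrt{(-Q)_+}$. Since $\sigma$ is bounded and $t_q\to\pi/2$, the difference $t_q-t_1$ is bounded below. Between these points $\sqrt{-Q}$ rises from $0$ to $\mu$. Hence, for some constant $c_3>0$,
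$$\mu t_q-d(t_q)\ge\mu(t_1+c_3). \tag{19}$$

On $[0,t_1]$, Lemma 1 gives $1/\nu(0)\le R\le2+2\pi$ and $|u'|^2\le2/R$. Riccati comparison gives $\nu(0)=O(\mu)$. On $[t_1,\pi]$ we have $u''=|Q|u$, $\rho''\ge|Q|\rho$ and $\rho'\ge0$. Comparison with constant coefficients on short subintervals therefore gives, uniformly on $[0,\pi]$,
$$\rho=e^{d+o(\mu)},\qquad |u'|\le e^{d+o(\mu)} .$$

Write $g=\rho\sin\zeta$, where $\zeta(t)=\alpha-\delta+\int_t^\pi R^{-1}$. By Lemma 3(i), $0<\alpha-\delta\le\frac\pi2e^{-\pi\gamma}$. With Eq. (18) and $S=2d(\pi)$, this gives $\zeta=e^{-2d+o(\mu)}$ on $[0,t_q]$.

Fix a small $\epsilon\in(0,c_3)$. On $[t_1+\epsilon,t_q]$ the angle $\zeta$ is exponentially smaller than $\sin\alpha$. Thus $t_c<t_1+\epsilon$, and on this interval
$$G=e^{o(\mu)},\qquad |\phi(-t)|=e^{\mu t-d(t)+o(\mu)} .$$
By Eq. (19) and the Cauchy–Schwarz inequality,
$$\int_{-t_q}^{-t_1-\epsilon}G\phi'^2dt\ge e^{2\mu(t_1+c_3)-o(\mu)} .$$

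Within $[-\pi,\pi]$, $G$ can be negative only for $|t|<t_1+\epsilon$. There $|G|\le R/\sin\alpha$, and so
$$|G|\phi'^2\le e^{2\mu t_1+O(\epsilon)\mu+o(\mu)} .$$
For small $\epsilon$ the positive contribution dominates, and Eq. (11) gives $K>0$. ∎

## IV. SUMMARY

The bifurcations of the two SP's have been analyzed without assuming that the drive, the damping or the frequency is small. For every damping, the tongues have unique, strictly ordered tips. Away from the tips, their low-frequency sides are supercritical and their high-frequency sides are subcritical.

For $\gamma\le\max(1/4,\sqrt2\,\Omega)$, all local bifurcations of the inverted SP are classified. This proves the pattern observed for one window in Ref. [1] and computed for three in Ref. [3]. For any damping the same pattern holds in all gaps above $A=6\gamma^2$. For strong damping it fails at the first destabilization, which lies above $A=\gamma^2/2$.

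The numerical constants are not claimed to be optimal. Whether the point with $K=0$ on each tongue is unique remains open.
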